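\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\op}{{\rm op}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\CG}{{\sf CG}}
\newcommand{\RF}{{\sf RF}}
\newcommand{\He}{{\rm He}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
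\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtcolorbox{modelbox}[1]{colback=black!5,colframe=black!70,title=#1}
\allowdisplaybreaks

\title{How far does conditional Gaussian equivalence go:\\ Random features in every polynomial scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random feature (RF) model trained with a non-quadratic loss need not behave like a Gaussian model with the same covariance. Wen, Hu, Lu, Fan and Misiakiewicz showed that in the quadratic scaling it behaves like a \emph{Conditional Gaussian Equivalent} (CGE) model, which keeps finitely many non-Gaussian features. Their theorem requires a smooth loss and a polynomial activation whose linear coefficient tends to zero. We prove conditional Gaussian equivalence in every polynomial scaling, for every square-integrable activation and every measurable link. The result for the training error allows non-smooth convex losses, and so includes ReLU features with the hinge loss. The result for the test error requires local strong convexity of the loss.

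The main ingredient concerns general features. We show that ridge-regularized empirical risk minimization is described by a deterministic convex program as soon as quadratic forms in the features obey a weak law of large numbers. For bounded features this condition is also necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A large part of high-dimensional statistics seeks exact descriptions of estimators defined by \emph{Empirical Risk Minimization} (ERM). Given $n$ independent copies $(z_i,y_i)$ of a feature--label pair $(z,y)$ with $z\in\R^p$, we study
\begin{equation}\label{eq:erm}
\hat\theta=\argmin_{\theta\in\R^p}R(\theta),\qquad R(\theta)=\frac1n\sum_{i=1}^n\ell(y_i,\<\theta,z_i\>)+\frac\lambda2\|\theta\|^2 .
\end{equation}
The quantities of interest are the training error $R^*=R(\hat\theta)$ and the test error $\cT(\hat\theta)$, where $\cT(\theta)=\E\,\varphi(y,\<\theta,z\>)$ for a test loss $\varphi$.

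For Gaussian features both can be computed, for instance by the convex Gaussian min--max theorem \cite{TAH,Lou}. \emph{Gaussian equivalence theory} (GET) asserts that the answers remain valid for other features with the same first two moments. For the \emph{Random Feature} (RF) model $z=\sigma(Wx)$, $x\in\R^d$, this is a theorem when $n\asymp p\asymp d$ \cite{HL,MS}.

Wen, Hu, Lu, Fan and Misiakiewicz \cite{WHL} found that GET fails when $n\asymp p\asymp d^2$. They repaired it with a \emph{Conditional Gaussian Equivalent} (CGE) model, in which a few polynomials of the signal are kept and everything else becomes Gaussian. Their theorem needs a $C^3$ loss, a Lipschitz link, and a polynomial activation whose linear Hermite coefficient is of order $d^{-c}$. It therefore excludes the ReLU activation and the hinge loss of their own experiments. They expect the principle to hold in all polynomial scalings and announce a follow-up paper, which to our knowledge has not appeared. This raises the question: \emph{which property of the features makes conditional Gaussian equivalence true, and in which scalings does it hold?}

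\subsection{An example: the cubic scaling}

Let $n\asymp p\asymp d^3$ and suppose that the first four Hermite coefficients of $\sigma$ are nonzero. Let the label depend on $x$ through $x_1$ and $\xi=x^\sT Ax/\sqrt2$, where $\Tr A=0$, $\|A\|_F=1$ and $\|A\|_\op\le d^{-c}$. These two variables are asymptotically independent Gaussians. The features now correlate with
\[
1,\quad x_1,\quad \He_2(x_1),\quad \He_3(x_1),\quad \xi,\quad x_1\xi .
\]
The product $x_1\xi$ is neither Gaussian nor a function of finitely many linear statistics. Conditioning on the linear part of the signal, which suffices in the quadratic scaling, misses it. Our results say that nothing else is missed: one keeps the polynomials in the signal and in $\|x\|^2$ whose degree in $x$ is at most three, and replaces the rest by Gaussian noise.

\subsection{Summary of main results}

\begin{enumerate}
\item[(1)] \emph{A sharp condition for general features.} Suppose that $z^\sT Az/n$ concentrates in $L^1$ for every bounded matrix $A$. Then $R^*$ is close to the value of an explicit convex program, and a fresh prediction is a deterministic linear function of $z$ plus independent Gaussian noise (Theorem~\ref{thm:general}). The labels are arbitrary and $p$ is unrestricted. For bounded features the condition is necessary (Proposition~\ref{prop:converse}).
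\item[(2)] \emph{Conditional Gaussian universality in every polynomial scaling.} The RF and CGE models have the same training error whenever $n$ and $p$ are polynomial in $d$, for every square-integrable activation (Theorem~\ref{thm:train}). For locally strongly convex losses they have the same test error (Theorem~\ref{thm:test}). No assumption on the limit of a perturbed risk is needed.
\item[(3)] \emph{Explicit models and rates.} For $n\asymp p\asymp d^k$ we identify a simple CGE model, which for $k=2$ is that of \cite{WHL} (Proposition~\ref{prop:explicit}). For polynomial activations the error is $d^{-c}$, even with $\lambda=d^{-c}$, and losses of polynomial growth are allowed (Corollary~\ref{cor:growth}).
\end{enumerate}
Section~\ref{sec:model} defines the models and Section~\ref{sec:main} states the results, together with what remains open. Section~\ref{sec:outline} outlines the proofs, which are given in the appendices.

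\subsection{Additional related work}

The limit in Theorem~\ref{thm:general} is not new. Mai and Liao \cite{ML} obtained a formula of this type for linear factor mixtures. Yaakoubi, Louart, Tiomoko and Liao \cite{YLTL} derived it for concentrated features by a heuristic extension of the Gaussian min--max theorem. The closest rigorous result is due to Zhang, Louart, Tiomoko and Liao \cite{ZLTL}. They allow much more general penalties than we do, but assume $p\asymp n$, a well-conditioned covariance, a smooth strictly convex loss and a dimension-free Poincar\'e inequality for $(z,y)$. The last assumption forces $\Var\|z\|^2=O(p)$, whereas already the degree-two Hermite features have $\Var\|z\|^2\asymp p^{3/2}$. Their theorem thus does not reach polynomial scalings. We need only fluctuations of size $o(n)$, which is the condition behind the Marchenko--Pastur law \cite{BZ,Yas}. For the squared loss, polynomial scalings have been treated by random matrix methods \cite{HLM,DLM}.

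Our proofs use the leave-one-out method \cite{EK,HL}, self-concordance in the sense of Bach \cite{Bach}, stability \cite{BE}, and a covariance identity in the spirit of Chatterjee \cite{Cha}. Penalizing the spikes and then removing the penalty is an idea of \cite{WHL}. The integration by parts in Lemma~\ref{lem:signal} is a standard device of Malliavin calculus \cite{BC}.

\section{The Conditional Gaussian Equivalent model}\label{sec:model}

We write $\Sigma=\E[zz^\sT]$, $\Sigma_1=\Sigma+I$ and $\|\theta\|_A^2=\theta^\sT A\theta$. The nuclear norm is $\|\cdot\|_*$, and the norm of a function is its $L^2$ norm. The letter $G$ always denotes an independent standard Gaussian variable.

\subsection{Empirical risk minimization with general features}

The label takes values in an arbitrary measurable space; in particular it may record $z$. For $B\in\R^{p\times p}$ put $\alpha(B)=\|\Sigma^{1/2}B\|_F$ and $t(B)=\Tr(\Sigma^{1/2}B)/\sqrt n$.

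\begin{modelbox}{Deterministic equivalent}
\begin{equation}\label{eq:Phi}
\begin{aligned}
F(\vt,B)&=\inf_{\|V\|\le t(B)}\E\,\ell\big(y,\<\vt,z\>+\alpha(B)G-V\big)+\frac\lambda2\big(\|\vt\|^2+\|B\|_F^2\big),\\
\Phi&=\min_{\vt\in\R^p,\ B\in\R^{p\times p}}F(\vt,B).
\end{aligned}
\end{equation}
\end{modelbox}

Here $V$ ranges over square-integrable functions of $(z,y,G)$. For a convex loss, the infimum is jointly convex in $(\vt,\alpha,t)$ and even in $\alpha$, hence nondecreasing in $\alpha\ge0$. So $F$ is $\lambda$-strongly convex and has a unique minimizer $(\vt_*,B_*)$. One should think of $\vt$ and $BB^\sT$ as the mean and covariance of $\hat\theta$, and of $V$ as the amount by which a training point is overfitted. We set $\cT(\vt,B)=\E\,\varphi(y,\<\vt,z\>+\alpha(B)G)$.

\subsection{Random Features}

Let $x\sim N(0,I_d)$ and let the rows $w_1,\dots,w_p$ of $W$ be independent and uniform on the unit sphere. Let $\He_j$ be the orthonormal Hermite polynomials, $\sigma=\sum_j\mu_j\He_j$, and $h_j(x)$ the vector of multivariate Hermite polynomials of degree $j$. Then
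\[
z=\sigma(Wx)=\sum_{j\ge0}\mu_jV_jh_j(x),\qquad V_jV_j^\sT=(WW^\sT)^{\odot j}.
\]
For this model $\Sigma$, $\Phi$ and $\cT$ are computed conditionally on $W$.

As in \cite{WHL}, the label depends on $x$ through a \emph{signal} $\xi=(\xi_1,\dots,\xi_m)$, where $\xi_i$ lies in the Wiener chaos of order $j_i\ge1$. Given $x$, the label has law $\pi(\cdot\mid\xi)$ for an arbitrary Markov kernel $\pi$. For a multi-index $\nu$ we write $\He_\nu(\xi)=\prod_i\He_{\nu_i}(\xi_i)$, and $|\nu|=\sum_i\nu_ij_i$ for its degree in $x$.

\subsection{Conditional Gaussian Equivalent model for Random Features}

Fix an integer $q$ with $d^{1/q}\le n,p\le d^q$. Let $D_0=3q$, $\cN=\{\nu:|\nu|\le D_0\}$ and $\bar b_\nu=\E[z\,\He_\nu(\xi)]$.

\begin{modelbox}{Conditional Gaussian Equivalent (CGE) model}
\[
z^\CG=\sum_{\nu\in\cN}b_\nu\He_\nu(\tilde\xi)+\Sigma_\perp^{1/2}g,\qquad y^\CG\sim\pi(\cdot\mid\tilde\xi),
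\]
where $\tilde\xi\sim N(0,I_m)$, and $g\sim N(0,I_p)$ is independent of $(\tilde\xi,y^\CG)$.
\end{modelbox}

\begin{definition}\label{def:acc}
Let $\Sigma^\CG=\sum_\nu b_\nu b_\nu^\sT+\Sigma_\perp$ and $E=\Sigma_1^{-1/2}(\Sigma^\CG-\Sigma)\Sigma_1^{-1/2}$. The model has \emph{accuracy} $\delta$ if, with probability at least $1-\delta$ over $W$,
\[
\|E\|_\op\le\delta,\qquad\|E\|_*\le\delta n,\qquad\max_{\nu\in\cN}\|b_\nu-\bar b_\nu\|_{\Sigma_1^{-1}}\le\delta .
\]
\end{definition}

In the \emph{canonical} model, we orthonormalize the functions $\He_\nu(\xi)$ into $e_\nu$ and take $b_\nu=\E[ze_\nu]$ and $\Sigma^\CG=\Sigma$. When $n\asymp p\asymp d^k$ there is also an \emph{explicit} model,
\begin{equation}\label{eq:explicit}
z^\CG=\sum_{j=0}^k\mu_jV_j\Big(\sum_{|\nu|=j}\mathsf v_\nu\He_\nu(\tilde\xi)+P_j^\perp g_j\Big)+\mu_{>k}\,g_*,\qquad\mu_{>k}^2=\sum_{j>k}\mu_j^2 .
\end{equation}
Here the $\mathsf v_\nu$ orthonormalize the vectors $\E[h_j(x)\He_\nu(\xi)]$ with $|\nu|=j$, the matrix $P_j^\perp$ projects onto their orthogonal complement, and $g_j,g_*$ are independent standard Gaussian vectors.

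\section{Main results}\label{sec:main}

\subsection{Assumptions}

A single parameter $K\ge2$ bounds all constants. The first three assumptions concern general features.

\begin{assumption}[Loss and regularization]\label{as:loss}
The function $\ell(y,\cdot)$ is nonnegative, convex and $K$-Lipschitz. Moreover $\E\,\ell(y,0)^2\le K$ and $1/K\le\lambda\le K$.
\end{assumption}

\begin{assumption}[Quadratic forms]\label{as:Q}
We have $\Tr\Sigma\le Kn$, and for some $\eps\in[1/n,1]$,
\[
\E\,|z^\sT Az-\Tr(A\Sigma)|\le\eps n\|A\|_\op\qquad\text{for all }A\in\R^{p\times p}.
\]
\end{assumption}

\begin{assumption}[Coercivity]\label{as:coer}
For all $\theta$, \ $L(\theta):=\E\,\ell(y,\<\theta,z\>)\ge\|\theta\|_\Sigma/K-K(1+\|\theta\|)$.
\end{assumption}

Coercivity is automatic when $\|\Sigma\|_\op\le K$; it serves only to control spikes. The next three assumptions concern the RF model. The numbers $q,m,j_i,D$ and $c_0\in(0,1]$ are fixed as $d\to\infty$.

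\begin{assumption}[Scaling and activation]\label{as:act}
We have $d^{1/q}\le n,p\le d^q$ and $0<\|\sigma\|^2\le K\min(1,n/p)$. One of the following holds:
\begin{itemize}
\item[(a)] $K$ is fixed, and $\sigma$ is a scalar multiple of a fixed function in $L^2(N(0,1))$;
\item[(b)] $\sigma$ is a polynomial of degree at most $D$, and both $\sigma$ and $K$ may depend on $d$.
\end{itemize}
\end{assumption}

When $p\gg n$, this normalization amounts to a ridge parameter of order $p/n$ for the unscaled activation.

\begin{assumption}[Signal]\label{as:signal}
The $\xi_i$ are orthonormal and $\E\xi_i^4\le3+d^{-c_0}$. Also $j_1=2$ and $\|\xi_1-\rho\|\le d^{-c_0}$, where $\rho=(\|x\|^2-d)/\sqrt{2d}$.
\end{assumption}

The condition on $\rho$ costs nothing. If $\rho$ is farther than $d^{-c_0/8}$ from the span of the coordinates of order two, append its normalized orthogonal component. Then rotate these coordinates and decrease $c_0$.

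\begin{assumption}[Growth]\label{as:growth}
One of the following holds:
\begin{itemize}
\item[(i)] for all $\xi$ in a set of standard Gaussian measure at least $1/K$, we have $\E[\ell(y,t)\mid\xi]\ge|t|/K-K$ for all $t$;
\item[(ii)] $y\in\{\pm1\}$ and $\ell(y,t)=\phi(yt)$, where $\phi$ is nonincreasing and $\phi(t)\le K/t$ for $t>0$.
\end{itemize}
\end{assumption}

Case (i) covers regression and noisy classification. Case (ii) covers the hinge and logistic losses with any labels, including noiseless ones.

Test losses satisfy $|\varphi|\le1$ and are $1$-Lipschitz in the prediction. For $r\ge2$ and $\varkappa\in(0,1]$, we call $\ell$ \emph{$(r,\varkappa)$-curved} if $\ell(y,\cdot)$ is $\varkappa$-strongly convex on $[-r,r]$ with probability at least $1-1/r$. In the RF results, conditions on the law of $y$ are imposed on $y^\CG$ as well.

\subsection{Universality under the Conditional Gaussian model}

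\begin{theorem}[Deterministic equivalent]\label{thm:general}
There are absolute constants $C,c>0$ such that the following holds under Assumptions~\ref{as:loss}--\ref{as:coer}.
\begin{itemize}
\item[(a)] $\E|R^*-\Phi|\le K^C\eps^c$.
\item[(b)] If $\|\Sigma\|_\op\le K$, then $\E|\cT(\hat\theta)-\cT(\vt_*,B_*)|\le K^C\eps^c$.
\item[(c)] There is a deterministic $(\vt,B)$ with $F(\vt,B)\le\Phi+K^C\eps^c$ such that, if $\ell$ is $(r,\varkappa)$-curved, then $\E|\cT(\hat\theta)-\cT(\vt,B)|\le K^C(1/r+\eps^c/\sqrt\varkappa)$.
\end{itemize}
\end{theorem}

\begin{proposition}[Necessity]\label{prop:converse}
Let $K$ be fixed, $n\to\infty$, $\|z\|^2\le Kn$ and $\|\Sigma\|_\op\le K$. Suppose that $\E R^*-\Phi\to0$ for every sequence of features $Uz$ with $\|U\|_\op\le1$, and for all labels and losses satisfying Assumption~\ref{as:loss} with some fixed constant. Then Assumption~\ref{as:Q} holds with $\eps\to0$.
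\end{proposition}

\begin{theorem}[Universality of training error]\label{thm:train}
Suppose that Assumptions~\ref{as:loss} and \ref{as:act}--\ref{as:growth} hold, and consider a CGE model of accuracy $\delta_d$.
\begin{itemize}
\item[(a)] In case (a) of Assumption~\ref{as:act}, if $\delta_d\to0$, then $R^*_\RF-R^*_\CG\to0$ in probability.
\item[(b)] In case (b), if $\delta_d\le d^{-c_0}$, there is $c>0$, depending only on the fixed numbers, such that for $K\le d^c$ and large $d$,
\[
\P\big(|R^*_\RF-R^*_\CG|>d^{-c}\big)\le d^{-c}.
\]
\end{itemize}
Under Assumption~\ref{as:growth}(i), the same holds with the value $\Phi$ of the RF model in place of $R^*_\CG$.
\end{theorem}

\begin{theorem}[Universality of test error]\label{thm:test}
In the setting of Theorem~\ref{thm:train}, suppose that Assumption~\ref{as:growth}(i) holds. Let $\Delta_{\rm test}=|\cT_\RF(\hat\theta^\RF)-\cT_\CG(\hat\theta^\CG)|$.
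\begin{itemize}
\item[(a)] In case (a), if for every $r$ the loss is $(r,\varkappa)$-curved for some $\varkappa$ independent of $d$, then $\E\Delta_{\rm test}\to0$.
\item[(b)] In case (b), if the loss is $(r,\varkappa)$-curved, then $\E\Delta_{\rm test}\le K^C/r+d^{-c}/\sqrt\varkappa$.
\end{itemize}
\end{theorem}

\begin{proposition}[Accuracy of the two models]\label{prop:explicit}
Under Assumptions~\ref{as:act} and \ref{as:signal}, there is $c>0$ such that the following holds for $K\le d^c$ and large $d$. The canonical model has accuracy $d^{-c}$. So does the explicit model \eqref{eq:explicit}, provided that $n\asymp p\asymp d^k$ and that for each $l\le k$, either $\mu_l^2\ge d^{-1+c_0}$, or $\mu_j=0$ for all $j>k$ with $j-l$ even.
\end{proposition}

The ReLU satisfies the last condition for every $k$.

\begin{corollary}[Losses of polynomial growth]\label{cor:growth}
Let $\ell(y,\cdot)$ be nonnegative and convex, with $y\in\R$. Suppose that $\ell(y,t)$ and its subgradients in $t$ are bounded by $K(1+|y|+|t|)^{r_0}$ for a fixed $r_0$, and that $\E|y|^{2r_0}\le K$. If the largest $K$-Lipschitz minorant of $\ell$ satisfies Assumption~\ref{as:growth}(i), then the bound on $R^*_\RF-R^*_\CG$ in Theorem~\ref{thm:train}(b) holds without the Lipschitz assumption.
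\end{corollary}

\subsection{Discussion}

\paragraph*{The quadratic scaling.} Take $k=2$ and orthonormal signal coordinates. The model of \cite{WHL} has the same covariance as \eqref{eq:explicit}, and its vectors $b_\nu$ differ by $O(d^{-c})$ in the norm of Definition~\ref{def:acc}. So it has accuracy $d^{-c}$. The setting of \cite{WHL} then falls under case (b), with $K$ polylogarithmic. Their local strong convexity assumption allows $r$ to be any power of $\log d$ in Theorem~\ref{thm:test}(b). Their pseudo-Lipschitz test losses follow by truncation, using hypercontractivity and the bound $\E\|\hat\theta\|_\Sigma\le K^C$ of Lemma~\ref{lem:reduce}.

\paragraph*{What remains open.} We do not treat exact interpolation $\lambda=0^+$. When the covariance has spikes and the loss has flat pieces, as for the hinge loss with ReLU features, we determine the training error but not the test error of the exact minimizer. In that case the proof gives equality of test errors only for the near-minimizers $\hat\theta_\tau$ of Lemma~\ref{lem:reduce}. We have not optimized the exponents $c$.

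\section{Proof outline}\label{sec:outline}

Earlier proofs swap samples one at a time, and must show that $\hat\theta$ lies in a set of directions along which $z$ is Gaussian. We never look at the direction of $\hat\theta$. We fix the test point and prove a central limit theorem over the training randomness.

\paragraph*{Phase I: averaging over the samples.} Removing sample $i$ changes $\hat\theta$ by roughly $H^{-1}z_i/n$, where $H$ is the Hessian. The Stein kernel of $\<\hat\theta-\E\hat\theta,z\>$ is thus a quadratic form in $z$, and Assumption~\ref{as:Q} makes it constant. The same assumption, applied to a matrix with random signs, gives the Lindeberg condition. The resulting Stein identity closes the cavity equations, which are the optimality conditions of \eqref{eq:Phi} (Appendix~\ref{app:regular}). Spikes and non-smooth losses are handled by a small regularization (Appendix~\ref{app:reduce}).

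\paragraph*{Phase II: averaging over the weights.} For the RF model, Phase I leaves a population problem whose solution $f$ depends on $W$. The same argument, with the weights in place of the samples, shows that $f-\E_Wf$ acts as independent Gaussian noise. The mean $\E_Wf$ is the fixed point of a contraction built from a rotation-equivariant operator. Such operators nearly preserve polynomials in the signal (Appendix~\ref{app:rf}), so $\E_Wf$ is nearly such a polynomial (Appendix~\ref{app:weights}). The RF solution then also solves the equations of the CGE model (Appendix~\ref{app:final}).

\appendix

\section{Preliminaries}

We write $X\lesssim Y$ for $X\le K^CY$. The constants $C,c>0$ may change from line to line. Primes on functions denote derivatives in the prediction. We use four standard facts.
\begin{itemize}
\item[(F1)] \emph{Efron--Stein} \cite{BLM}. If $X$ is a function of independent variables and $X_{-i}$ does not depend on the $i$-th, then $\E\|X-\E X\|^2\le\sum_i\E\|X-X_{-i}\|^2$.
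\item[(F2)] \emph{Symmetrization and contraction} \cite{BLM}. If $\psi(y,\cdot)$ is $1$-Lipschitz and vanishes at $0$, then
\[
\E\sup_{\|\theta\|\le r}\Big|\frac1n\sum_i\psi(y_i,\<\theta,z_i\>)-\E\psi(y,\<\theta,z\>)\Big|\le4r\sqrt{\Tr\Sigma/n}.
\]
\item[(F3)] \emph{Polynomials.} A polynomial $f$ of degree at most $D$, in Gaussian variables or on the sphere, satisfies $\|f\|_{L^r}\le C_Dr^{D/2}\|f\|$ for $r\ge2$ \cite{NP,Bec}. In the Gaussian case, $\P(|f|\le t\|f\|)\le C_Dt^{1/D}$ if $f\neq0$ \cite{CW}.
\item[(F4)] \emph{Matrix Chernoff} \cite{Tro}. If $0\preceq X_a\preceq\eta I_N$ are independent and $\sum_a\E X_a=I_N$, then $\P(\lambda_{\min}(\sum_aX_a)\le1/2)\le Ne^{-1/(8\eta)}$.
\end{itemize}

\begin{lemma}[Covariance identity]\label{lem:stein}
Let $\omega_1,\dots,\omega_N,x$ be independent, and let $f,g$ be real functions of them. Let $f_{-i}$ not depend on $\omega_i$. Put $\bar f=\E[f\mid x]$, $\bar g=\E[g\mid x]$ and $D_i=\E[g\mid\omega_{\le i},x]-\E[g\mid\omega_{<i},x]$.
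\begin{itemize}
\item[(a)] If $f_i^\circ$ denotes either $f$ or $f_{-i}$, then
\[
\Big|\E[\varphi(x,f)(g-\bar g)]-\sum_i\E[\varphi'(x,f_i^\circ)(f-f_{-i})D_i]\Big|\le\|\varphi''\|_\infty\Big(\sum_i\E(f-f_{-i})^4\Big)^{1/2}\|g-\bar g\| .
\]
\item[(b)] Suppose that $|\E[\varphi(x,f)(f-\bar f)]-s^2\,\E\varphi'(x,f)|\le\delta\le1$ whenever $|\varphi'|,|\varphi''|,|\varphi'''|\le1$. Then $|\E[\varphi(x,f)-\varphi(x,\bar f+sG)]|\le C\delta^{1/4}$ whenever $\varphi(x,\cdot)$ is $1$-Lipschitz.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $g-\bar g=\sum_iD_i$, and $\E[\varphi(x,f_{-i})D_i]=0$ because $D_i$ has mean zero over $\omega_i$. Expand $\varphi(x,f)-\varphi(x,f_{-i})$ to first order and apply Cauchy--Schwarz.

(b) Mollify $\varphi$ at scale $\eta=\delta^{1/4}$. This costs $C\eta$ and bounds the first four derivatives by $C\eta^{-3}$. Let $f_r=\bar f+\sqrt r(f-\bar f)+\sqrt{1-r}\,sG$ and $\tilde\varphi(x,f)=\E_G\varphi'(x,f_r)/\sqrt r$. Then $\frac{d}{dr}\E\varphi(x,f_r)=\frac12\E[\tilde\varphi(x,f)(f-\bar f)-s^2\tilde\varphi'(x,f)]$, which is $O(\delta\eta^{-3})$.
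\end{proof}

\section{Phase I: the regular case}\label{app:regular}

Call the problem \emph{regular} if Assumption~\ref{as:loss} holds, $\Tr\Sigma\le Kn$, and
\[
\|\Sigma\|_\op\le K,\qquad\ell''\le K,\qquad|\ell'''|,\ |\ell''''|\le K\ell'' .
\]
Let $\cM_\gamma(y,h)=\min_t\{\ell(y,t)+(h-t)^2/(2\gamma)\}$ and $\cM_0=\ell$. The minimizer solves $t+\gamma\ell'(y,t)=h$. At that point $\cM_\gamma'=\ell'$ and $\cM_\gamma''=\ell''/(1+\gamma\ell'')$. For $\gamma\lesssim1$, the first four derivatives of $\cM_\gamma$ are $\lesssim1$, and $\cM_\gamma',\cM_\gamma''$ are $K^C$-Lipschitz in $\gamma$.

For $\vt\in\R^p$ and $\alpha,\gamma\ge0$, define
\[
h=\<\vt,z\>+\alpha G,\quad u=\cM_\gamma'(y,h),\quad\kappa^2=\E u^2,\quad\beta=\E\cM_\gamma''(y,h),\quad Q=(\lambda I+\beta\Sigma)^{-1}.
\]
We call $(\vt,\alpha,\gamma)$ a \emph{$\delta$-solution} if
\begin{equation}\label{eq:system}
\|\lambda\vt+\E[uz]\|\le\delta,\qquad\Big|\gamma-\frac1n\Tr\Sigma Q\Big|\le\delta,\qquad\Big|\alpha^2-\frac{\kappa^2}n\Tr\Sigma^2Q^2\Big|\le\delta .
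\end{equation}
Its \emph{value} is $\cV=\E\,\ell(y,h-\gamma u)+\frac\lambda2\big(\|\vt\|^2+\frac{\kappa^2}n\Tr\Sigma Q^2\big)$. If $\delta\le1$, then $\|\vt\|,\alpha,\gamma\lesssim1$. The normalized traces above are $K^C$-Lipschitz in $\beta$, and in $\Sigma$ for the norm $\|\cdot\|_*/n$.

\begin{lemma}[Approximate solutions are near-optimal]\label{lem:verify}
In a regular problem, a $\delta$-solution with $\delta\le1$ satisfies $|\cV-\Phi|+\|\vt-\vt_*\|^2+|\alpha-\alpha(B_*)|^2\lesssim\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $B=\kappa Q\Sigma^{1/2}/\sqrt n$. Then $|\alpha(B)-\alpha|\le\sqrt\delta$ and $|t(B)-\kappa\gamma|\le K\delta$. Taking $V$ proportional to $u$ gives $F(\vt,B)\le\cV+K^C\sqrt\delta$.

Conversely, $u=\ell'(y,h-\gamma u)$ and $\E[uG]=\alpha\beta$. So by convexity, for $\|V\|\le t(B_*)$,
\[
\E\,\ell\big(y,\<\vt_*,z\>+\alpha(B_*)G-V\big)-\E\,\ell(y,h-\gamma u)\ge\<\E[uz],\vt_*-\vt\>+\beta\alpha\big(\alpha(B_*)-\alpha\big)-\kappa\big(t(B_*)-\kappa\gamma\big).
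\]
Since $F(0,0)\le K$, we have $\|\vt_*\|,\|B_*\|_F\lesssim1$. At a cost $K^C\sqrt\delta$ we may therefore replace $\E[uz],\alpha,\kappa\gamma$ by $-\lambda\vt,\alpha(B),t(B)$. Next, $\alpha(B)(\alpha(B_*)-\alpha(B))\ge\<\Sigma B,B_*-B\>$ by Cauchy--Schwarz, and $\beta\Sigma B-\kappa\Sigma^{1/2}/\sqrt n=-\lambda B$. Adding the penalties gives
\[
\Phi\ge\cV+\tfrac\lambda2\big(\|\vt_*-\vt\|^2+\|B_*-B\|_F^2\big)-K^C\sqrt\delta .\qedhere
\]
\end{proof}

In the rest of this appendix, $X\approx Y$ means $\E|X-Y|\lesssim\eps^c$.

\begin{proposition}\label{prop:regular}
In a regular problem satisfying Assumption~\ref{as:Q}, there is a $K^C\eps^c$-solution such that $R^*\approx\cV$, and $\cT(\hat\theta)\approx\E\varphi(y,h)$ for every $\varphi$ that is $1$-Lipschitz in the prediction.
\end{proposition}

The proof takes up the remaining subsections.

\subsection{Truncation and delocalization}

We first reduce to the case $\|z\|^2\le2Kn$. The complementary event $\mathcal B$ has $\P(\mathcal B)\le\eps$ and $\E\|z\|^2\mathbf 1_{\mathcal B}\le2K\eps n$. Replace $z$ by zero on $\mathcal B$. Assumption~\ref{as:Q} then holds with $5K\eps$, and $\Sigma$ changes by at most $2K\eps n$ in nuclear norm. By (F2),
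\[
\E\sup_{\|\theta\|\le1}\frac1n\sum_i|\<\theta,z_i\>|\mathbf 1_{\mathcal B_i}\lesssim\sqrt\eps .
\]
Both minimizers satisfy $\lambda\|\theta\|^2\le2R(0)$, both minima lie in $[0,R(0)]$, and $\E R(0)^2\le K$. By strong convexity, $R^*$ and $\hat\theta$ change by $\approx0$. Finally, the expectations in \eqref{eq:system} and in $\cV$ change by $\lesssim\sqrt\eps$. So we assume $\|z\|^2\le2Kn$ from now on, and we let $y$ record $z$.

\begin{lemma}\label{lem:deloc}
\begin{itemize}
\item[(a)] If $|g(y)|\le1$, then $M_g=\E[(g-\E g)zz^\sT]$ satisfies $\|M_g\|_\op\le2K$ and $\|M_g\|_F^2\lesssim\eps n$.
\item[(b)] If $v_1,\dots,v_n$ are deterministic and $\|v_j\|\lesssim n^{-1/2}$, then $\E\max_j\<v_j,z\>^2\lesssim\sqrt\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound is clear. Since $\Tr(AM_g)=\E[g\,(z^\sT Az-\Tr A\Sigma)]$, we have $\|M_g\|_*\lesssim\eps n$. Now use $\|M\|_F^2\le\|M\|_\op\|M\|_*$.

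(b) Choosing $g$ to be a sign in (a) gives $\E|z^\sT Az-\Tr A\Sigma|\lesssim\sqrt{\eps n}\,\|A\|_F$. Take $A=\sum_js_jv_jv_j^\sT$ with independent random signs $s_j$. Then $\E\|A\|_F^2$ and $\E(\Tr A\Sigma)^2$ are $\lesssim1/n$, so $\E|z^\sT Az|\lesssim\sqrt\eps$. By Jensen's inequality, $\E_s|z^\sT Az|\ge\max_j\<v_j,z\>^2$.
\end{proof}

\subsection{Leave-one-out analysis}

Let $R_{-i}$ be $R$ without its $i$-th loss term and $\theta_{-i}$ its minimizer. Put
\[
H=\nabla^2R(\hat\theta),\quad H_{-i}=\nabla^2R_{-i}(\theta_{-i}),\quad\tilde H_i=\nabla^2R_{-i}(\hat\theta),\quad\hat y_i=\<\hat\theta,z_i\>,\quad\hat u_i=\ell'(y_i,\hat y_i),
\]
\[
\Delta_i=\hat\theta-\theta_{-i},\qquad\Delta_i^0=-\hat u_iH_{-i}^{-1}z_i/n,\qquad a_i=\max_{j\ne i}|z_j^\sT H_{-i}^{-1}z_i|/n .
\]
Since $\nabla R_{-i}(\hat\theta)=-\hat u_iz_i/n$, we have $\|\Delta_i\|,\|\Delta_i^0\|\lesssim n^{-1/2}$. Lemma~\ref{lem:deloc}(b), applied conditionally on the other samples, gives $\E a_i^2\lesssim\sqrt\eps$.

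\begin{lemma}\label{lem:loo}
We have $\sqrt n\,\|\Delta_i-\Delta_i^0\|+\|\tilde H_i^{-1}-H_{-i}^{-1}\|_\op\lesssim a_i$. If $a_i\le K^{-C_1}$ for a large absolute constant $C_1$, then also $\sqrt n\,\|\Delta_i-\Delta_i^0\|_{H_{-i}}\lesssim a_i$.
\end{lemma}

\begin{proof}
The left side of the first bound is always $\lesssim1$, so we may assume $a_i\le K^{-C_1}$. Since $|\ell'''|\le K\ell''$,
\begin{equation}\label{eq:sc}
e^{-\eta}H_{-i}\preceq\nabla^2R_{-i}(\theta_{-i}+v)\preceq e^{\eta}H_{-i},\qquad\eta=K\max_{j\ne i}|\<v,z_j\>| .
\end{equation}
The convex function $J(\theta)=R_{-i}(\theta)+\hat u_i\<\theta,z_i\>/n$ is minimized at $\hat\theta$. At $\theta^0=\theta_{-i}+\Delta_i^0$ its gradient is $(\bar H-H_{-i})\Delta_i^0$, where $\bar H$ is the average Hessian on the segment from $\theta_{-i}$ to $\theta^0$. By \eqref{eq:sc}, this gradient has $H_{-i}^{-1}$-norm $\lesssim a_i/\sqrt n$. Also by \eqref{eq:sc}, $\nabla^2J\succeq e^{-2}H_{-i}$ on the ball $\|\theta-\theta^0\|_{H_{-i}}\le K^{-3}n^{-1/2}$. For large $C_1$, $J$ exceeds $J(\theta^0)$ on the boundary of this ball. Hence $\hat\theta$ lies inside, and $\|\hat\theta-\theta^0\|_{H_{-i}}\lesssim a_i/\sqrt n$. It follows that $\max_{j\ne i}|\<\Delta_i,z_j\>|\lesssim a_i$, and \eqref{eq:sc} gives the bound on $\tilde H_i^{-1}$.
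\end{proof}

Consequently, if a matrix $M$ with $\|M\|_\op\lesssim1$ does not depend on sample $i$, then
\begin{equation}\label{eq:spread}
\E\|M\Delta_i\|^2\lesssim\E\|M\|_F^2/n^2+\sqrt\eps/n .
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
Let $\psi:\R^p\to\R$ have gradient and Hessian $\lesssim1$, and let $A$ be deterministic with $\|A\|_\op\lesssim1$. Then $\psi(\hat\theta)$, $\frac1n\Tr AH^{-1}$ and $R^*$ have variance $\lesssim\sqrt\eps$. Moreover $\frac1n\Tr AH_{-i}^{-1}\approx\frac1n\Tr AH^{-1}$.
\end{lemma}

\begin{proof}
By (F1), it suffices to show that removing sample $i$ changes each quantity by $\lesssim\sqrt\eps/n$ in mean square. For $\psi$, use a Taylor expansion and \eqref{eq:spread} with $M=\nabla\psi(\theta_{-i})^\sT$. For $R^*$, the change lies between $0$ and $\ell(y_i,\<\theta_{-i},z_i\>)/n$.

For the trace, passing from $H$ to $\tilde H_i$ is a rank-one change and costs $\lesssim1/n$. For $j\neq i$ let $t_j=\<\theta_{-i},z_j\>$, $b_j=\<\Delta_i,z_j\>$ and $d_j=\ell''(y_j,t_j+b_j)-\ell''(y_j,t_j)$. Let $\bar\ell_j''$ be the average of $\ell''(y_j,\cdot)$ between $t_j$ and $t_j+b_j$. Then
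\[
\frac1n\sum_{j\ne i}\bar\ell_j''b_j^2\le\<\Delta_i,\nabla R_{-i}(\hat\theta)\>\lesssim\frac1n,\qquad|d_j|\le K\bar\ell_j''|b_j|,\qquad|d_j-\ell'''(y_j,t_j)b_j|\le K\bar\ell_j''b_j^2 .
\]
In particular $\frac1n\sum_j|d_j|\lesssim n^{-1/2}$. By the resolvent identity,
\[
\frac1n\Tr A(H_{-i}^{-1}-\tilde H_i^{-1})=\frac1n\sum_{j\ne i}d_j\,\frac{z_j^\sT H_{-i}^{-1}A\tilde H_i^{-1}z_j}{n}.
\]
This is $\lesssim n^{-1/2}$, hence $\lesssim a_i/\sqrt n$ if $a_i>K^{-C_1}$. Otherwise replace $\tilde H_i$ by $H_{-i}$ and $d_j$ by $\ell'''(y_j,t_j)b_j$, at a cost $\lesssim a_i/\sqrt n+1/n$. What remains is $\<v,\Delta_i\>$, where $v=\frac1n\sum_jc_j\ell'''(y_j,t_j)z_j$ does not depend on sample $i$ and $|c_j|\lesssim1$. Since $|\ell'''|\le K\ell''$, Cauchy--Schwarz gives $\|v\|_{H_{-i}^{-1}}\lesssim1$. So $|\<v,\Delta_i-\Delta_i^0\>|\lesssim a_i/\sqrt n$ by Lemma~\ref{lem:loo}, while $\E\<v,\Delta_i^0\>^2\lesssim n^{-2}$.
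\end{proof}

\subsection{Central limit theorem for the prediction}

Set $\vt=\E\hat\theta$, $\zeta=\hat\theta-\vt$ and $\alpha^2=\E\|\zeta\|_\Sigma^2$. By (F1), $\E\|\zeta\|^2\lesssim1$. Below, $(z,y)$ is a fresh sample.

\begin{lemma}\label{lem:clt}
If $|\varphi'|,|\varphi''|,|\varphi'''|\lesssim1$ and $\|A\|_\op\lesssim1$, then
\begin{equation}\label{eq:steinid}
\E\big[\varphi(y,\<\hat\theta,z\>)\<A\zeta,z\>\big]\approx\E\varphi'(y,\<\hat\theta,z\>)\cdot\E\<\zeta,\Sigma A\zeta\>.
\end{equation}
If $\varphi$ is $1$-Lipschitz in the prediction, then $\cT(\hat\theta)\approx\E\varphi(y,\<\vt,z\>+\alpha G)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stein}(a) with $f=\<\hat\theta,z\>$, $g=\<A\zeta,z\>$ and $f_i^\circ=f_{-i}=\<\theta_{-i},z\>$.

We first show that $n\E\<\Delta_1,z\>^4\lesssim\eps^{1/4}$. The variable $\<\Delta_1-\Delta_1^0,z\>$ is $\lesssim1$ and has second moment $\lesssim\sqrt\eps/n$. For the main part, let $v_1,\dots,v_n$ be independent copies of $\Delta_1^0$ and $X_j=\<v_j,z\>$. We have $|X_j|\lesssim1$. Also $n\E[X_j^2\mid z]\lesssim1$, because $\|\E v_jv_j^\sT\|_\op\lesssim n^{-2}$. Hence $\E(\sum_jX_j^2)^2\lesssim1$. By Cauchy--Schwarz and Lemma~\ref{lem:deloc}(b), $\E\sum_jX_j^4\lesssim(\E\max_jX_j^4)^{1/2}\lesssim\eps^{1/4}$.

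Let $D_i$ now denote the martingale differences of $\hat\theta$. They are differences of conditional expectations of $\Delta_i$, so $\|D_i\|\lesssim n^{-1/2}$. Let $\psi(\theta)=\E\varphi'(y,\<\theta,z\>)$, and let $M_i$ be the matrix of Lemma~\ref{lem:deloc}(a) for the function $\varphi'(y,\<\theta_{-i},z\>)$. The main term in Lemma~\ref{lem:stein}(a) equals
\[
\sum_i\E\big[\psi(\theta_{-i})\<\Delta_i,\Sigma AD_i\>\big]+\sum_i\E\<M_i\Delta_i,AD_i\>.
\]
The second sum is $\lesssim\eps^{1/4}$ by \eqref{eq:spread}. In the first, $|\<\Delta_i,\Sigma AD_i\>|\lesssim1/n$, and $\psi(\theta_{-i})\approx\E\psi(\hat\theta)$ by Lemma~\ref{lem:conc}. Finally, $\sum_i\E\<\Delta_i,\Sigma AD_i\>=\E\<\zeta,\Sigma A\zeta\>$ by Lemma~\ref{lem:stein}(a) with a linear $\varphi$. This proves \eqref{eq:steinid}.

For the second claim, Lemma~\ref{lem:stein}(b) identifies $\E\cT(\hat\theta)$. Lemma~\ref{lem:conc}, applied after mollifying $\varphi$ at a scale $\eps^{c'}$, gives concentration.
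\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}}

Let $\Gamma(A)=\frac1n\E\Tr AH^{-1}$ and $\gamma=\Gamma(\Sigma)$. We show that $(\vt,\alpha,\gamma)$ satisfies \eqref{eq:system}. By Assumption~\ref{as:Q} and Lemmas~\ref{lem:loo} and \ref{lem:conc}, for $\|A\|_\op\lesssim1$,
\begin{equation}\label{eq:qf}
z_1^\sT A\tilde H_1^{-1}z_1/n\approx z_1^\sT AH_{-1}^{-1}z_1/n\approx\Gamma(\Sigma A).
\end{equation}
Let $h_1=\<\theta_{-1},z_1\>$. Then $\hat y_1=h_1+\<\Delta_1,z_1\>\approx h_1-\gamma\hat u_1$. Therefore
\[
\hat u_1\approx\cM_\gamma'(y_1,h_1),\qquad\frac{\ell''(y_1,\hat y_1)}{1+\gamma\ell''(y_1,\hat y_1)}\approx\cM_\gamma''(y_1,h_1).
\]
The triple $(z_1,y_1,h_1)$ has the law of $(z,y,\<\theta_{-1},z\>)$, and $\|\Delta_1\|_\Sigma\lesssim n^{-1/2}$. So Lemma~\ref{lem:clt} applies to it.

\emph{The mean.} Optimality gives $\lambda\hat\theta=-\frac1n\sum_i\hat u_iz_i$, so $\lambda\vt=-\E[\hat u_1z_1]$. For a unit vector $v$, truncate $\<v,z_1\>$ at level $\eps^{-c'}$ and apply Lemma~\ref{lem:clt}. This gives $\E[\hat u_1\<v,z_1\>]\approx\E[u\<v,z\>]$ uniformly in $v$, which is the first equation.

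\emph{The resolvent.} Take the trace of $A=AH^{-1}H$ and use the Sherman--Morrison formula. With $\ell_1''=\ell''(y_1,\hat y_1)$ and \eqref{eq:qf},
\[
\frac1n\Tr A=\lambda\Gamma(A)+\E\bigg[\frac{\ell_1''\,z_1^\sT A\tilde H_1^{-1}z_1/n}{1+\ell_1''\,z_1^\sT\tilde H_1^{-1}z_1/n}\bigg]\approx\Gamma\big((\lambda I+\beta\Sigma)A\big).
\]
Replacing $A$ by $QA$ gives $\Gamma(A)\approx\frac1n\Tr QA$. The case $A=\Sigma$ is the second equation.

\emph{The covariance.} Since $\zeta=(\theta_{-1}-\vt)+\Delta_1$, equations \eqref{eq:steinid} and \eqref{eq:qf} give
\[
\lambda\E\<\zeta,A\zeta\>=-\E[\hat u_1\<z_1,A\zeta\>]\approx-\beta\,\E\<\zeta,\Sigma A\zeta\>+\frac{\kappa^2}n\Tr Q\Sigma A .
\]
The choice $A=Q\Sigma$ yields the third equation. The choice $A=Q$ yields $\E\|\zeta\|^2\approx\frac{\kappa^2}n\Tr\Sigma Q^2$. Hence
\[
R^*\approx\E R^*=\E\,\ell(y_1,\hat y_1)+\tfrac\lambda2\big(\|\vt\|^2+\E\|\zeta\|^2\big)\approx\cV .
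\]
The statement on $\cT(\hat\theta)$ is Lemma~\ref{lem:clt}.\qed

\section{Spikes and non-smooth losses}\label{app:reduce}

For $\tau\in(0,1]$, let $\ell_\tau(y,\cdot)$ be the convolution of $\ell(y,\cdot)$ with the logistic density of scale $\tau$. The standard logistic density $\varrho$ satisfies $|\varrho'|,|\varrho''|\le\varrho\le1/4$. Hence
\[
|\ell_\tau-\ell|\le2K\tau,\qquad\ell_\tau''\le K/\tau,\qquad|\ell_\tau'''|,\ |\ell_\tau''''|\le\ell_\tau''/\tau^2 .
\]
Given $0\preceq\Sigma_\circ\preceq K\Sigma_1$, let $R_\tau$ be the risk with loss $\ell_\tau$ and penalty $\frac12\|\theta\|_\Lambda^2$, where $\Lambda=\lambda I+\tau\Sigma_\circ$. Let $\hat\theta_\tau$ be its minimizer and $R^*_\tau$ its minimum.

\begin{lemma}\label{lem:reduce}
Suppose that Assumptions~\ref{as:loss} and \ref{as:coer} hold and $\Tr\Sigma\le Kn$. Then $\E\|\hat\theta\|_\Sigma\lesssim1$ and
\begin{equation}\label{eq:reduce}
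\E|R_\tau^*-R^*|+\E[R(\hat\theta_\tau)-R^*]\lesssim\tau^c .
\end{equation}
If $\ell$ is $(r,\varkappa)$-curved, then $\E|\cT(\hat\theta_\tau)-\cT(\hat\theta)|\lesssim1/r+\tau^c/\sqrt\varkappa$.
\end{lemma}

\begin{proof}
Let $\hat\theta'$ be the minimizer when the first sample is replaced by a fresh one $(z',y')$. By strong convexity, $\|\hat\theta-\hat\theta'\|\le K(\|z_1\|+\|z'\|)/(\lambda n)$. So $\E|\<\hat\theta-\hat\theta',z_1\>|\lesssim1$, and
\[
\E L(\hat\theta)=\E\,\ell(y_1,\<\hat\theta',z_1\>)\le\E R^*+K^C\lesssim1 .
\]
Coercivity gives $\E\|\hat\theta\|_\Sigma\lesssim1$, and then $\E|\<\hat\theta,z_1\>|\lesssim1$. Now
\[
R^*\le R(\hat\theta_\tau)\le R_\tau^*+2K\tau\le R^*+4K\tau+\min\{\tau\|\hat\theta\|_{\Sigma_\circ}^2,R(0)\}.
\]
The minimum is at most $\tau^{1/4}\|\hat\theta\|_{\Sigma_\circ}^{1/2}R(0)^{3/4}$, so \eqref{eq:reduce} follows from Cauchy--Schwarz.

Let $\Delta=\hat\theta_\tau-\hat\theta$ and $\psi(t)=\min(|t|,1)$. Call $i$ good if $\ell(y_i,\cdot)$ is $\varkappa$-strongly convex on $[-r,r]$ and $|\<\hat\theta,z_i\>|\le r-1$. The expected fraction of indices that are not good is $\lesssim1/r$. By the optimality of $\hat\theta$,
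\[
R(\hat\theta_\tau)-R^*\ge\frac\lambda2\|\Delta\|^2+\frac\varkappa{2n}\sum_{i\text{ good}}\psi(\<\Delta,z_i\>)^2 .
\]
Hence $\E\frac1n\sum_i\psi(\<\Delta,z_i\>)\lesssim1/r+\tau^c/\sqrt\varkappa$. Also $\|\Delta\|\le\tau^{c'}$ outside an event of probability $\lesssim\tau^{c'}$. By (F2), the same bound holds for $\E\psi(\<\Delta,z\>)$ with a fresh $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\Sigma_\circ=\Sigma$. The risk $R_\tau$ is a regular problem with features $\Lambda^{-1/2}z$ and ridge parameter $1$. Its constants are $(K/\tau)^C$ in place of $K$, and $K\eps$ in place of $\eps$. In the original coordinates, its functional $F_\tau$ is $F$ with loss $\ell_\tau$ and with the extra term $\frac\tau2(\|\vt\|_\Sigma^2+\alpha(B)^2)$. Let $(\vt_\tau,B_\tau)$ minimize $F_\tau$, and take $\tau=\eps^{c'}$ with $c'$ small. Proposition~\ref{prop:regular} and Lemma~\ref{lem:verify} give $R_\tau^*\approx\min F_\tau$ and $\cT(\hat\theta_\tau)\approx\cT(\vt_\tau,B_\tau)$.

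We claim that $\|\vt_*\|_\Sigma$ and $\alpha_*=\alpha(B_*)$ are $\lesssim1$. Since $t(B_*)\le\sqrt K\|B_*\|_F\lesssim1$, we have $\E\,\ell(y,\<\vt_*,z\>+\alpha_*G)\lesssim1$. Jensen's inequality and coercivity bound $\|\vt_*\|_\Sigma$, so that $\E\,\ell(y,\alpha_*G)\lesssim1$. If $\|\Sigma\|_\op\le4K^4$, then $\alpha_*\lesssim1$ directly. Otherwise, let $a=\alpha_*\E|G|$. Jensen's inequality gives $\E[\ell(y,a)+\ell(y,-a)]\le K^{C_2}$ for some $C_2\ge1$. Hence $L(\theta)\le K^{C_2}+K\|\theta\|_\Sigma^2/a$ for all $\theta$. Along a top eigenvector of $\Sigma$, coercivity gives $L(\theta)\ge\|\theta\|_\Sigma/(2K)-K$. Taking $\|\theta\|_\Sigma=K^{C_2+4}$ shows that $a\lesssim1$.

It follows that $|\min F_\tau-\Phi|\lesssim\tau$ and $F(\vt_\tau,B_\tau)\le\Phi+K^C\tau$. Parts (a) and (c) now follow from Lemma~\ref{lem:reduce}. For (b), strong convexity shows that $\hat\theta_\tau-\hat\theta$, $\vt_\tau-\vt_*$ and $B_\tau-B_*$ are $\approx0$ in Euclidean norm, and $\Sigma$ is bounded.
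\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
It suffices to treat $0\preceq A\preceq I$. Use the features $\tilde z=A^{1/2}z$, with second moment $\tilde\Sigma$, and take $\lambda=1$. Let the label be $(\chi,s)$, where $\chi=\mathbf 1\{z^\sT Az>\Tr A\Sigma\}$ and $s$ is an independent random sign. Let $\ell=\chi\,(M-st)_+$ for a large constant $M$.

The linear loss $\chi(M-st)$ is a lower bound for $\ell$. With this loss, the empirical risk is minimized by $\theta=\frac1n\sum_i\chi_is_i\tilde z_i$. The program \eqref{eq:Phi} is minimized by $\vt=0$, $B=(\E\chi\cdot\tilde\Sigma/n)^{1/2}$ and $V=-\chi s\Tr\tilde\Sigma/n$. In both cases the predictions have second moment $\lesssim1$, so restoring the positive part costs $\lesssim1/M$. Thus
\[
\E R^*=M\E\chi-\frac{\E[\chi\,z^\sT Az]}{2n}+O(K^C/M),\qquad\Phi=M\E\chi-\frac{\E\chi\cdot\Tr A\Sigma}{2n}+O(K^C/M).
\]
Up to the error terms, the difference is $\E|z^\sT Az-\Tr A\Sigma|/(4n)$. Let $n\to\infty$ and then $M\to\infty$.
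\end{proof}

\section{Estimates for Random Features}\label{app:rf}

From now on, constants may depend on the fixed numbers in Assumptions~\ref{as:act} and \ref{as:signal}, and $d$ is large. We write $X\approx Y$ for $\E\|X-Y\|\lesssim d^{-c}$.

Let $\phi_w=\sigma(\<w,\cdot\>)$, and define $S:\R^p\to L^2(N(0,I_d))$ by $S\vt=\sum_a\vt_a\phi_{w_a}$. Then $\Sigma=S^*S$ and $\|\Sigma_1^{-1/2}S^*\|_\op\le1$. Let $\Pi_\le$ be the projection onto polynomials of degree at most $D_0$, and $\Pi_>=I-\Pi_\le$.

\subsection{Quadratic forms and high degrees}

\begin{lemma}\label{lem:rf}
Parts (a) and (b) hold with probability at least $1-1/d$ over $W$.
\begin{itemize}
\item[(a)] If $\sigma$ has degree at most $D$, then $\E|z^\sT Az-\Tr A\Sigma|\le Cd^{-c}\,p\|\sigma\|^2\|A\|_\op$ for all $A$.
\item[(b)] For all $j>D_0$, \ $\|V_jV_j^\sT-I\|_\op\le d^{-1/3}$.
\item[(c)] $\|\Pi_>\E[SS^*]\Pi_>\|_\op\le C\|\sigma\|^2d^{-1/2}$.
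\end{itemize}
\end{lemma}

\begin{proof}
With the stated probability, $\|W\|_\op^2\le C(1+p/d)$ and $\max_{a\ne b}|\<w_a,w_b\>|\le d^{-1/3}$. By the Gaussian Poincar\'e inequality and (F3),
\[
\Var(z^\sT Az)\le4\|A\|_\op^2\|W\|_\op^2\,\E\big[\max_a\sigma'(\<w_a,x\>)^2\|z\|^2\big]\le C\|A\|_\op^2\|W\|_\op^2\,p\|\sigma\|^4\log^Dd .
\]
This gives (a). In (b), the row sums of $V_jV_j^\sT-I$ in absolute value are at most $pd^{-j/3}$. For (c), bound the operator norm by the Hilbert--Schmidt norm. For independent weights $w,w'$, the latter is at most $p\|\sigma\|^2(\E\<w,w'\>^{2D_0+2})^{1/2}\le Cp\|\sigma\|^2d^{-(D_0+1)/2}$.
\end{proof}

\subsection{Functions of the signal}

Let $\cU$ be the span of the functions $\He_\nu(\xi)$, $\nu\in\cN$. An operator on $L^2$ is \emph{equivariant} if it commutes with the action of the orthogonal group $O(d)$.

\begin{lemma}\label{lem:signal}
Under Assumption~\ref{as:signal}, the following hold with errors $O(d^{-c})$.
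\begin{itemize}
\item[(a)] The $\He_\nu(\xi)$, $\nu\in\cN$, are approximately orthonormal, and $\He_\nu(\xi)\approx\sw_\nu$ for some $\sw_\nu$ in the chaos of order $|\nu|$.
\item[(b)] For every measurable $\varphi$ with $|\varphi|\le1$,
\[
\Pi_\le\varphi(\xi)\approx\sum_{\nu\in\cN}\hat\varphi_\nu\He_\nu(\xi),\qquad\hat\varphi_\nu=\E[\varphi(\tilde\xi)\He_\nu(\tilde\xi)].
\]
In particular, $\xi$ and $\tilde\xi$ are close in total variation.
\item[(c)] If $T$ is equivariant with $\|T\|_\op\le1$, and $f\in\cU$ has norm at most $1$, then $\Pi_\le Tf$ is close to $\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify the chaos of order $j$ isometrically with symmetric $j$-tensors, and let $\mathsf B_i$ be the tensor of $\xi_i$. We use three consequences of the fourth moment theorem \cite[Chapters 5 and 6]{NP}. First, the contractions satisfy $\|\mathsf B_i\otimes_r\mathsf B_i\|_F=O(d^{-c})$ for $1\le r<j_i$. Second, the matrix $\mathsf G=(\<\nabla\xi_i,\nabla\xi_l\>)_{i,l}$ is within $O(d^{-c})$ of $\operatorname{diag}(j_i)$ in $L^2$. Third, the Wasserstein distance between $\xi$ and $\tilde\xi$ is $O(d^{-c})$. By (F3) and truncation, the last fact extends to smooth functions of polynomial growth. This gives the approximate orthonormality.

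\emph{Smooth functions.} Suppose that $\varphi$ and its derivatives of order at most $D_0+1$ are bounded by $M(1+\|\cdot\|)^{D_0}$. The degree-$j$ component of $\varphi(\xi)$ has tensor $\E\nabla^j[\varphi(\xi)]/\sqrt{j!}$. By the chain rule this is a sum of terms $\E[g(\xi)\mathsf U(x)]$. Here $g$ is a derivative of $\varphi$, and $\mathsf U$ is a tensor product of factors $\nabla^r\xi_i$ with $1\le r\le j_i$. If $x'$ is an independent copy of $x$, then
\[
\|\E[g(\xi)\mathsf U]\|_F^2\le\|g(\xi)\|^2\,\big(\E\<\mathsf U(x),\mathsf U(x')\>^2\big)^{1/2}.
\]
The inner product factorizes into polynomials $\<\nabla^r\xi_i(x),\nabla^r\xi_i(x')\>$, whose $L^2$ norms are at most $C\|\mathsf B_i\otimes_r\mathsf B_i\|_F$. By H\"older's inequality and (F3), every term containing a factor with $r<j_i$ is $O(Md^{-c})$.

In the remaining terms $\mathsf U$ is deterministic. They sum to $\sum_{|\nu|=j}\E[\partial^\nu\varphi(\xi)]\,\sw_\nu/\sqrt{\nu!}$, where $\sw_\nu$ is a fixed positive multiple of $\Sym\bigotimes_i\mathsf B_i^{\otimes\nu_i}$. Since $\E\partial^\nu\varphi(\tilde\xi)=\sqrt{\nu!}\,\hat\varphi_\nu$, we obtain
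\[
\Pi_\le\varphi(\xi)=\sum_{\nu\in\cN}\hat\varphi_\nu\sw_\nu+O(Md^{-c}).
\]
Taking $\varphi=\He_\nu$ completes (a), and (b) follows for smooth $\varphi$.

\emph{Measurable functions.} Let $f$ be a polynomial of degree at most $D_0$ with $\|f\|=1$. Let $\chi$ be a smooth function of $\mathsf G$ with values in $[0,1]$, which equals $1$ near $\operatorname{diag}(j_i)$ and vanishes unless $\|\mathsf G-\operatorname{diag}(j_i)\|_F\le1/2$. Then $\E|f|(1-\chi)=O(d^{-c})$. Put $v_i=f\chi\sum_l(\mathsf G^{-1})_{il}\nabla\xi_l$. For bounded smooth $\Psi$, Gaussian integration by parts gives
\[
|\E[f\chi\,\partial_i\Psi(\xi)]|=|\E\<v_i,\nabla[\Psi(\xi)]\>|\le\|\Psi\|_\infty\big(\E\|v_i\|^2+\E\|\nabla v_i\|_F^2\big)^{1/2}\le C\|\Psi\|_\infty .
\]
So the signed measure $\Psi\mapsto\E[f\chi\Psi(\xi)]$ changes by at most $C\|t\|$ in total variation under translation by $t$. If $\varphi_s$ is the Gaussian mollification of $\varphi$ at scale $s$, then $|\E[f\,(\varphi-\varphi_s)(\xi)]|\le C(s+d^{-c})$. The coefficients $\hat\varphi_\nu$ change by $O(s)$. Apply the smooth case to $\varphi_s$ with $s=d^{-c'}$ to get (b).

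\emph{Equivariant operators.} Let $\mathcal Y_l$ be the space of traceless symmetric $l$-tensors. These are pairwise inequivalent, absolutely irreducible representations of $O(d)$. Let $\iota_r$ be the positive multiple of $Y\mapsto\Sym(Y\otimes I^{\otimes r})$ that is an isometry on $\mathcal Y_l$. Then $L^2$ is the orthogonal sum of the spaces $\iota_r\mathcal Y_l$. By Schur's lemma, $T\iota_rY=\sum_{r'}t_{r'}\iota_{r'}Y$ with $|t_{r'}|\le1$. It therefore suffices to show the following: for each $\nu\in\cN$ with $\nu_1=0$, there is $Y\in\mathcal Y_{|\nu|}$ such that $\sw_{\nu+re_1}\approx\iota_rY$ whenever $|\nu|+2r\le D_0$.

Let $\operatorname{tr}$ denote the contraction of two indices. We claim that $\|\operatorname{tr}\sw_\nu\|_F=O(d^{1/2-c})$. A contraction between two different factors has norm at most $1$. Within a factor of order two, $\operatorname{tr}\mathsf B_i/\sqrt d=\E[\xi_i\rho]=O(d^{-c})$, because $i\ne1$. Within a factor of higher order, $\|\operatorname{tr}\mathsf B_i\|_F^2/d\le\|\mathsf B_i\otimes_{j_i-2}\mathsf B_i\|_F$. This proves the claim.

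Now decompose $\sw_\nu=Y+\Sym(Y'\otimes I)$ orthogonally, with $Y$ traceless. Then $\|\Sym(Y'\otimes I)\|_F^2=\<\operatorname{tr}\sw_\nu,Y'\>$. Moreover $\|\Sym(Y'\otimes I)\|_F\ge c\sqrt d\,\|Y'\|_F$; this is the identity $[\Delta,\|x\|^2]=2d+4\,x\cdot\nabla$ on homogeneous polynomials, where $\Delta$ is the Laplacian. Hence $\sw_\nu\approx Y$. Since $\mathsf B_1\approx I/\sqrt d$, the tensor $\sw_{\nu+re_1}$ is close to a positive multiple of $\iota_rY$. Both have norm $\approx1$, so the multiple is $\approx1$.
\end{proof}

\section{Phase II: averaging over the weights}\label{app:weights}

In this appendix $\sigma$ has degree at most $D$. Let $N(x,t)$ be a deterministic function with
\begin{equation}\label{eq:N}
1/K\le N''\le K,\qquad|N'''|\le K,\qquad\|N'(\cdot,0)\|\le K .
\end{equation}
Let $\hat\vt=\hat\vt(W)$ minimize $\cJ(\vt)=\E_xN(x,S\vt(x))+\frac\lambda2\|\vt\|^2$. The Hessian of $\cJ$ lies between $\Sigma_1/K$ and $K\Sigma_1$, so $\|\hat\vt\|_{\Sigma_1}\lesssim1$.

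\begin{lemma}[Central limit theorem over the weights]\label{lem:weights}
Let $f=S\hat\vt$, $\bar f=\E_Wf$ and $s^2=\E_W\|f-\bar f\|^2$. Let $\varphi(x,\cdot)$ be $1$-Lipschitz and let $g$ be deterministic with $\|g\|\le1$. Then
\[
\E_x\varphi(x,f(x))\approx\E\varphi(x,\bar f(x)+sG),\qquad\<f,g\>\approx\<\bar f,g\>,\qquad\|f\|^2\approx\|\bar f\|^2+s^2 .
\]
\end{lemma}

\begin{proof}
Let $\vt_{-a}$ minimize $\cJ$ subject to $\vt_a=0$; it does not depend on $w_a$. Put $v_a=\hat\vt-\vt_{-a}$ and $\Delta_a=Sv_a$.

\emph{Step 1: the coordinates are small.} Let $u=N'(\cdot,S\vt_{-a})$. By strong convexity, $|\hat\vt_a|\le|\<u,\phi_{w_a}\>|/\lambda$. Let $\mathsf K=\E[\phi_w\otimes\phi_w]$, an operator on a space of dimension at most $(d+1)^D$, and let $t=K\log^2d$. Apply (F4) to the operators $\phi_{w_b}\otimes\phi_{w_b}+tI/(p-1)$, $b\ne a$, conjugated by $((p-1)\mathsf K+tI)^{-1/2}$. Outside an event of superpolynomially small probability,
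\[
(p-1)\<u,\mathsf Ku\>\le2\sum_{b\ne a}\<u,\phi_{w_b}\>^2+t\|u\|^2=2\lambda^2\|\vt_{-a}\|^2+t\|u\|^2\lesssim\log^2d .
\]
Given the other weights, $\<u,\phi_{w_a}\>$ is a polynomial in $w_a$ with second moment $\<u,\mathsf Ku\>$. By (F3) and a union bound,
\begin{equation}\label{eq:sup}
\E\|\hat\vt\|_\infty^4\lesssim p^{-2}\log^Cd .
\end{equation}

\emph{Step 2: removing one weight.} Let $H=\nabla^2\cJ(\hat\vt)$ and $v_a^0=\hat\vt_aH^{-1}e_a/(H^{-1})_{aa}$. Since $1/(H^{-1})_{aa}\le H_{aa}\lesssim1$, we have $\|v_a^0\|_{\Sigma_1}\lesssim|\hat\vt_a|$. The point $\hat\vt-v_a^0$ has vanishing $a$-th coordinate. The gradient of $\cJ$ there is a multiple of $e_a$ plus a Taylor remainder. By (F3), the remainder has $\Sigma_1^{-1}$-norm $\lesssim\|Sv_a^0\|_{L^4}^2\lesssim\hat\vt_a^2$. Strong convexity on the hyperplane $\vt_a=0$ gives $\|v_a-v_a^0\|_{\Sigma_1}\lesssim\hat\vt_a^2$. The matrix with columns $v_a^0$ is $H^{-1}$ times a diagonal matrix with entries $\lesssim\|\hat\vt\|_\infty$, and $\sum_a\hat\vt_a^4\lesssim\|\hat\vt\|_\infty^2$. Hence
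\begin{equation}\label{eq:cols}
\|v_a\|_{\Sigma_1}\lesssim|\hat\vt_a|,\qquad\big\|\Sigma_1^{1/2}[v_1,\dots,v_p]\big\|_\op\lesssim\|\hat\vt\|_\infty .
\end{equation}

\emph{Step 3: concentration.} Suppose that $\|\varphi'(\cdot,f)\|$ and $\|\varphi''\|_\infty$ are $\lesssim1$. Removing $w_a$ changes $\E_x\varphi(x,f(x))$ by $\<\varphi'(\cdot,f),\Delta_a\>+O(K^C\hat\vt_a^2)$. By \eqref{eq:cols}, the squares of these changes sum to $\lesssim\|\hat\vt\|_\infty^2$. So (F1) and \eqref{eq:sup} show that this functional is $\approx$ its mean. This proves the last two claims, and reduces the first to a claim about means.

\emph{Step 4: the Stein identity.} Apply Lemma~\ref{lem:stein}(a) with $\omega_a=w_a$ and $g=f_a^\circ=f(x)$. The error is $\approx0$, because $\sum_a\E\Delta_a(x)^4\lesssim\E\sum_a\hat\vt_a^4$ by (F3). With $\psi(x)=\varphi'(x,f(x))$ and $\bar\psi=\E_x\psi$, the main term is
\[
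\E\Big[\bar\psi\sum_a\<\Delta_a,D_a\>\Big]+\E\sum_a\<(\psi-\bar\psi)\Delta_a,D_a\>.
\]
The sum $\sum_a\<\Delta_a,D_a\>$ has mean $s^2$ and second moment $\lesssim1$. By Step 3, the first term is $\approx s^2\E\bar\psi$.

For the second term, let $W'$ be an independent copy of $W$. Then
\[
D_a=\E_{W'}\big[\Delta_a(w_{\le a},w'_{>a})-\Delta_a(w_{<a},w'_{\ge a})\big].
\]
The function in brackets equals $\<v_a',\check z\>$, where $\check z=(\sigma(Wx),\sigma(W'x))\in\R^{2p}$. Let $\check\Sigma_1=\E_x[\check z\check z^\sT]+I$. Each hybrid family of weights has the law of $W$, so \eqref{eq:cols} gives $\E\sum_a\|v_a'\|_{\check\Sigma_1}^2\lesssim1$. Put
\[
M=\check\Sigma_1^{-1/2}\,\E_x\big[(\psi-\bar\psi)\check z\check z^\sT\big]\,\check\Sigma_1^{-1/2}.
\]
Always $\|M\|_\op\le2$. By Lemma~\ref{lem:rf}(a) for $2p$ features and the proof of Lemma~\ref{lem:deloc}(a), $\|M\|_F^2\lesssim pd^{-c}$ with probability at least $1-1/d$. By \eqref{eq:cols}, the second term is
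\[
\lesssim\E\Big[\|M\|_F\,\|\hat\vt\|_\infty\Big(\sum_a\|v_a'\|_{\check\Sigma_1}^2\Big)^{1/2}\Big],
\]
which is $\approx0$ by H\"older's inequality and \eqref{eq:sup}. Lemma~\ref{lem:stein}(b) concludes the proof.
\end{proof}

\begin{proposition}[Structure of the population solution]\label{prop:structure}
In addition to \eqref{eq:N}, suppose that $N$ depends on $x$ only through $\xi$, and that $N-\frac\tau2t^2$ is $K$-Lipschitz in $t$ for some $\tau\in(0,1]$. Then there are deterministic $(a_\nu)_{\nu\in\cN}$ and $s\ge0$, all $\lesssim1$, with the following properties. Put
\[
\tilde f=\sum_\nu a_\nu\He_\nu(\tilde\xi)+sG,\qquad\bar\beta=\E N''(\tilde\xi,\tilde f),\qquad u_\nu=\E[\He_\nu(\tilde\xi)N'(\tilde\xi,\tilde f)].
\]
\begin{itemize}
\item[(a)] $\<\hat\vt,\bar b_\nu\>\approx a_\nu$ and $\|\hat\vt\|_\Sigma^2\approx\sum_\nu a_\nu^2+s^2$.
\item[(b)] $\Sigma_1^{-1/2}\big(\lambda\hat\vt+\bar\beta\Sigma\hat\vt+\sum_\nu(u_\nu-\bar\beta a_\nu)\bar b_\nu\big)\approx0$.
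\item[(c)] $\E_{x,y}\varphi(y,\<\hat\vt,z\>)\approx\E\varphi(y^\CG,\tilde f)$, if $\varphi(y,\cdot)$ is $K^C$-Lipschitz and $\varphi(y,0)$, $\varphi(y^\CG,0)$ have second moments $\lesssim1$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a relaxed problem.} For a square-integrable map $W\mapsto\vt(W)$, put $\bar f_\vt=\E_WS\vt$ and $s_\vt^2=\E_W\|S\vt-\bar f_\vt\|^2$. Define
\[
\bar\cJ(\vt)=\E N(x,\bar f_\vt(x)+s_\vt G)+\tfrac\lambda2\E_W\|\vt\|^2 .
\]
The first term is convex in $(\bar f,s)$ and nondecreasing in $s$, and $s_\vt$ is a seminorm. So $\bar\cJ$ is strongly convex. Let $\vt^\circ$ be its minimizer, with associated $\bar f$ and $s$. Comparison with $\vt=0$ gives $\|\bar f\|,s\lesssim1$. With $\beta=\E N''(x,\bar f+sG)$ and $\bar u=\E_GN'(\cdot,\bar f+sG)$, the optimality condition is
\begin{equation}\label{eq:relax}
\lambda\vt^\circ+S^*\big(\bar u+\beta(S\vt^\circ-\bar f)\big)=0 .
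\end{equation}
Thus $\vt^\circ(W)$ minimizes a problem of the form $\cJ$, with the deterministic quadratic function $\frac\beta2t^2-(\beta\bar f-\bar u)(x)\,t$ in place of $N$. Lemma~\ref{lem:weights} therefore applies to both $\hat\vt$ and $\vt^\circ$, and gives
\[
\E\cJ(\hat\vt)\approx\bar\cJ(\hat\vt)\ge\bar\cJ(\vt^\circ)\approx\E\cJ(\vt^\circ).
\]
Since $\hat\vt$ minimizes the strongly convex function $\cJ$, we get $\Sigma_1^{1/2}(\hat\vt-\vt^\circ)\approx0$. So it suffices to prove the claims for $\vt^\circ$.

\emph{Step 2: the mean is a polynomial in the signal.} The operator $T_0=\beta\,\E_W[S(\lambda I+\beta\Sigma)^{-1}S^*]$ is equivariant, and $0\preceq T_0\preceq I$. By \eqref{eq:relax}, $\bar f=T_0(\bar f-\bar u/\beta)$. With $r=K/\beta\ge1$, this rearranges to
\[
\bar f=T\,\mathcal G(\bar f),\qquad T=rT_0\big(I+(r-1)T_0\big)^{-1},\qquad\mathcal G(f)=f-\E_GN'(\cdot,f+sG)/K .
\]
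The map $\mathcal G$ is a $(1-K^{-2})$-contraction of $L^2$. The operator $T$ is equivariant, with $0\preceq T\preceq I$ and $T\preceq K^2\,\E[SS^*]$. By Lemma~\ref{lem:rf}(c), $T\approx\Pi_\le T\Pi_\le$ in operator norm.

Let $\Pi_\cU$ be the projection onto $\cU$, and let $f_0=\sum_\nu a_\nu\He_\nu(\xi)$ be the fixed point of the contraction $\Pi_\cU T\mathcal G$. Then $\|f_0\|\lesssim1$. The function $\mathcal G(f_0)$ is $(1-\tau/K)f_0$ plus a function of $\xi$ bounded by $1$. By Lemma~\ref{lem:signal}(b) and (c), $T\mathcal G(f_0)$ is close to $\cU$. Hence $T\mathcal G(f_0)\approx f_0$, and the contraction property gives $\bar f\approx f_0$.

\emph{Step 3: conclusion.} Parts (a) and (c) follow from Lemma~\ref{lem:weights}, the relation $\bar f\approx f_0$, and Lemma~\ref{lem:signal}(a) and (b). Lemma~\ref{lem:signal}(b) also gives $\beta\approx\bar\beta$ and $\Pi_\le\bar u\approx\sum_\nu u_\nu\He_\nu(\xi)$. Since $\bar u$ is deterministic, $S^*\Pi_>\bar u\approx0$ by Lemma~\ref{lem:rf}(c). Substituting into \eqref{eq:relax} and using $S^*\He_\nu(\xi)=\bar b_\nu$ gives (b).
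\end{proof}

\section{Proofs of the Random Feature results}\label{app:final}

We work on the event where the conclusions of Lemma~\ref{lem:rf} and the bounds of Definition~\ref{def:acc} hold. Then $\Tr\Sigma\le Kn$ and $\Tr\Sigma^\CG\lesssim n$, and $\Sigma^\CG+I$ is within a factor $2$ of $\Sigma_1$.

\subsection{Checking the general assumptions}\label{sec:check}

Let $\sigma_D$ be the Hermite expansion of $\sigma$ truncated at degree $D\ge D_0$, with features $z_D$ and second moment $\Sigma_D$. Put $\varsigma^2=K\|\sigma-\sigma_D\|^2/\|\sigma\|^2$. In case (b) of Assumption~\ref{as:act}, $\varsigma=0$. In case (a), $\varsigma$ does not depend on $d$ and tends to zero as $D\to\infty$. The vector $z-z_D$ has second moment $\Sigma-\Sigma_D$, and Lemma~\ref{lem:rf}(b) gives
\begin{equation}\label{eq:tail}
\|\Sigma-\Sigma_D\|_\op\le2\varsigma^2,\qquad\Tr(\Sigma-\Sigma_D)\le\varsigma^2n .
\end{equation}
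By Lemma~\ref{lem:rf}(a) and Cauchy--Schwarz, $z$ satisfies Assumption~\ref{as:Q} with $\eps\le C_DKd^{-c}+CK\varsigma$. So $\eps\lesssim d^{-c}$ in case (b), and we may take $\eps\to0$ in case (a).

In both models, $\<\theta,z\>$ is a polynomial $f$ of degree at most $D_0$ in Gaussian variables, plus a remainder of norm $\lesssim\|\theta\|$. Suppose that Assumption~\ref{as:growth}(i) holds. By Lemma~\ref{lem:signal}(b), the set appearing there defines an event $\mathcal E$ of probability at least $1/(2K)$ in both models. By (F3), $\E|f|\mathbf 1_{\mathcal E}\ge K^{-C}\|f\|$. Hence both models satisfy Assumption~\ref{as:coer} with $K^C$ in place of $K$, and Lemma~\ref{lem:reduce} applies. Theorem~\ref{thm:general}(a) now proves the last sentence of Theorem~\ref{thm:train}.

Under Assumption~\ref{as:growth}(ii), we prove \eqref{eq:reduce} directly. Here $\|\hat\theta\|\lesssim1$. Let $M=\tau^{-1/8}$. If $\|\hat\theta\|_\Sigma\le M^2$, use $\hat\theta$ as a competitor in $R_\tau$, as before. Otherwise use $\theta=M\hat\theta/\|\hat\theta\|_\Sigma$, which has $\|\theta\|\lesssim1/M$. Shrinking does not increase the loss of a misclassified point, so
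\[
R(\theta)\le R^*+\frac1n\sum_i\psi(\<\theta,z_i\>),\qquad\psi(t)=K\min(1,1/|t|).
\]
Since $\|\theta\|_\Sigma=M$, (F3) bounds the population mean of $\psi(\<\theta,z\>)$ by $K^CM^{-c}$. By (F2), the empirical mean differs from it by $\lesssim1/M$ in expectation. This proves \eqref{eq:reduce} for both models.

\subsection{Proof of Theorems~\ref{thm:train} and \ref{thm:test}}

Regularize both problems with $\Sigma_\circ=\Sigma_D$. By Lemma~\ref{lem:reduce} and the preceding subsection, it suffices to compare the regularized problems. We absorb $1/\tau$ into $K$. Call a quantity \emph{small} if, outside an event of probability at most $K^{C_D}d^{-c_D}+\delta_d$, it is at most
\[
K^C(\eps+\delta_d+\varsigma)^c+K^{C_D}d^{-c_D},
\]
where $C$ and $c$ do not depend on $D$.

\emph{Step 1: reduction to approximate solutions.} With $\Lambda=\lambda I+\tau\Sigma_D$, the features $\Lambda^{-1/2}z$ and $\Lambda^{-1/2}z^\CG$ both give regular problems. The first satisfies Assumption~\ref{as:Q} by Section~\ref{sec:check}. The second satisfies it with $\eps\lesssim n^{-1/2}$. Indeed, its non-Gaussian part has boundedly many terms, each of squared norm $\lesssim1$ in expectation, and its Gaussian part has covariance of Frobenius norm $\lesssim\sqrt n$.

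Let $(\vt,\alpha,\gamma)$ be the approximate solution for the RF model given by Proposition~\ref{prop:regular}, written in the original coordinates. By that proposition and Lemma~\ref{lem:verify}, it suffices to show three things. The triple solves the CGE system up to a small error, its two values differ by a small amount, and so do the two quantities $\E\varphi(y,h)$.

\emph{Step 2: reduction to a fixed population problem.} By \eqref{eq:tail}, replacing $z$ by $z_D$ changes all these quantities by small amounts. The vectors $\bar b_\nu$ do not change, so the CGE model has small accuracy for $\sigma_D$ too. We may thus assume $\sigma=\sigma_D$.

Round $(\alpha,\gamma)\in[0,K^C]^2$ to a grid of mesh $d^{-c'}$; again the changes are small. For a grid point, let $\cM_\gamma$ be the envelope of $\ell_\tau$ and put
\[
N(\xi,t)=\E[\cM_\gamma(y,t+\alpha G)\mid\xi]+\tfrac\tau2t^2 .
\]
The first equation in \eqref{eq:system} says that $\|\nabla\cJ(\vt)\|_{\Lambda^{-1}}$ is small. Hence $\|\vt-\hat\vt\|_{\Sigma_1}$ is small. Apply Proposition~\ref{prop:structure} at each grid point. In part (c), use the functions $(\cM_\gamma')^2$, $\cM_\gamma''$, $\ell_\tau(y,h-\gamma\cM_\gamma'(y,h))$ and $\varphi$, each evaluated at $h=t+\alpha G$ and averaged over $G$. If $c'$ is small, Markov's inequality and a union bound make all the errors small simultaneously over the grid. So the conclusions of Proposition~\ref{prop:structure} hold for $\vt$, up to small errors.

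\emph{Step 3: the CGE equations.} Given $(\tilde\xi,y^\CG)$, the variable $\<\vt,z^\CG\>$ is Gaussian with mean $\sum_\nu\<\vt,b_\nu\>\He_\nu(\tilde\xi)$ and variance $\|\vt\|_{\Sigma^\CG}^2-\sum_\nu\<\vt,b_\nu\>^2$. By Proposition~\ref{prop:structure}(a) and Definition~\ref{def:acc}, it is within a small $L^2$ distance of a copy of $\tilde f$. By part (c), the quantities $\kappa^2$, $\beta$, $\E\,\ell_\tau(y,h-\gamma u)$ and $\E\varphi(y,h)$ then agree in the two models up to small errors. The normalized traces agree because $\|E\|_*\le\delta_dn$. This settles the last two equations of \eqref{eq:system}, the value and the test error.

For the first equation, Gaussian integration by parts in $g$ shows that, up to small errors in the $\Sigma_1^{-1}$-norm,
\[
\lambda\vt+\E\big[N'(\tilde\xi,\<\vt,z^\CG\>)z^\CG\big]=\lambda\vt+\sum_\nu u_\nu b_\nu+\bar\beta\Sigma_\perp\vt=\lambda\vt+\bar\beta\Sigma\vt+\sum_\nu(u_\nu-\bar\beta a_\nu)\bar b_\nu .
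\]
The right side is small by Proposition~\ref{prop:structure}(b). The left side is the residual of the first CGE equation, apart from the small term $\tau(\Sigma^\CG-\Sigma)\vt$.

\emph{Step 4: choice of parameters.} In case (b), take $\tau=d^{-c''}$ with $c''$ small. In case (a), let $d\to\infty$, then $D\to\infty$, then $\tau\to0$, and finally $r\to\infty$ for the test error.\qed

\subsection{Proof of Proposition~\ref{prop:explicit}}

In the canonical model $E=0$, and $\|b_\nu-\bar b_\nu\|_{\Sigma_1^{-1}}\le\|e_\nu-\He_\nu(\xi)\|=O(d^{-c})$ by Lemma~\ref{lem:signal}(a). The same argument handles the vectors $b_\nu$ with $|\nu|\le k$ in the explicit model. There
\[
\Sigma-\Sigma^\CG=\sum_{j>k}\mu_j^2(V_jV_j^\sT-I),
\]
and the terms with $j>D_0$ are negligible by Lemma~\ref{lem:rf}(b).

Let $N_l\asymp d^l$ be the dimension of the space of spherical harmonics of degree $l$. Let $Y_l\in\R^{p\times N_l}$ contain the values of an orthonormal basis at the points $w_a$, divided by $\sqrt{N_l}$; its rows are unit vectors. The Gegenbauer expansion of $t^j$ gives
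\[
V_jV_j^\sT=\sum_{l\le j,\ j-l\text{ even}}c_{j,l}\,Y_lY_l^\sT,\qquad c_{j,l}\ge0,\qquad\sum_lc_{j,l}=1,\qquad c_{j,j}=1-O(1/d).
\]
For $l>k$, the bound for independent isotropic columns \cite[Theorem 5.62]{Ver} reads
\[
\E\|Y_lY_l^\sT-I\|_\op\le C\Big(\log p\cdot\E\max_a\sum_{b\ne a}(Y_lY_l^\sT)_{ab}^2\Big)^{1/2}.
\]
The off-diagonal entries have second moment $1/N_l$, so this is $O(d^{-1/3})$ by (F3). For $l\le k<j$ with $\mu_j\ne0$ and $j-l$ even, the hypothesis gives $\mu_l^2\ge d^{-1+c_0}$. Since $\Sigma\succeq\mu_l^2c_{l,l}Y_lY_l^\sT$,
\begin{equation}\label{eq:absorb}
\mu_j^2c_{j,l}\,Y_lY_l^\sT\preceq CKd^{-c_0}\,\Sigma .
\end{equation}
Thus $\|E\|_\op\approx0$, and $\|E\|_*\le p\|E\|_\op$.

Finally let $k<|\nu|=j\le D_0$, so that $b_\nu=0$. By Lemma~\ref{lem:signal}(a), we may replace $\bar b_\nu$ by $S^*\sw_\nu$. The same expansion gives $S^*\sw_\nu=\mu_j\sum_l\sqrt{c_{j,l}}\,Y_l\mathsf a_l$, with deterministic vectors $\mathsf a_l$ of bounded norm. The terms with $l\le k$ are negligible in the $\Sigma_1^{-1}$-norm by \eqref{eq:absorb}. For $l>k$, we have $\E\|Y_l\mathsf a_l\|^2=p\|\mathsf a_l\|^2/N_l=O(1/d)$. Markov's inequality concludes the proof.\qed

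\subsection{Proof of Corollary~\ref{cor:growth}}

For $M\ge K$, let $\ell^M$ be the largest $M$-Lipschitz minorant of $\ell$. Its derivative is that of $\ell$ clipped to $[-M,M]$. Theorem~\ref{thm:train}(b) applies to $\ell^M$ when $M$ is a small power of $d$. It remains to show, in either model, that replacing $\ell$ by $\ell^M$ changes the training error by at most $d^{-c}$.

Let $\hat y_i$ be the fitted values for $\ell^M$, and let $\theta_{-i}$ be the leave-one-out minimizers. The change lies between $0$ and $\frac1n\sum_i(\ell-\ell^M)(y_i,\hat y_i)$. Let $\hat u_i$ be the subgradient of $\ell^M(y_i,\cdot)$ at $\hat y_i$ that appears in the optimality condition, and let $h_i=\<\theta_{-i},z_i\>$. Monotonicity of the subdifferential of $R_{-i}$ gives $\hat u_i(h_i-\hat y_i)\ge0$. The gap $\ell-\ell^M$ vanishes at $\hat y_i$ if $\hat u_i=0$, and otherwise it is nondecreasing from $\hat y_i$ in the direction of $\hat u_i$. It vanishes wherever $\ell$ has a subgradient in $[-M,M]$. Hence
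\[
(\ell-\ell^M)(y_i,\hat y_i)\le(\ell-\ell^M)(y_i,h_i)\le K^2(1+|y_i|+|h_i|)^{2r_0}/M .
\]
Each $\theta_{-i}$ satisfies $\frac1n\sum_{j\ne i}\ell^K(y_j,\<\theta_{-i},z_j\>)+\frac\lambda2\|\theta_{-i}\|^2\le R(0)$. Restoring the missing term costs at most $R(0)+K\|\theta_{-i}\|\max_j\|z_j\|/n$. Now apply (F2) and the coercivity of $\ell^K$. Uniformly in $M$, they give $\max_i\|\theta_{-i}\|_\Sigma\le T$ outside an event of probability $\lesssim T^{-c}$. Since $\theta_{-i}$ is independent of sample $i$, (F3) gives
\[
\E\big[(\ell-\ell^M)(y_i,h_i);\ \|\theta_{-i}\|_\Sigma\le T\big]\lesssim T^{2r_0}/M .
\]
Take $T=M^{1/(4r_0)}$ and apply Markov's inequality.\qed

\end{document}
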